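\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Clusters and hyperbolicity]
{A sharp combinatorial condition for\\ hyperbolicity of $5/6$-triangulated $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a closed triangulated $3$-manifold whose edges have degree $5$ or $6$. Elder, McCammond and Meier proved Thurston's conjecture that its fundamental group is word-hyperbolic when the degree $5$ vertices of every vertex link are isolated. We show that the manifold is hyperbolic whenever these vertices form connected clusters of size at most three. The bound is optimal: we construct an example with clusters of size four whose fundamental group contains $\Z^2$. The proof is a discharging argument on minimal disc diagrams and needs no computer.
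\end{abstract}

\maketitle

\section{Introduction}

This paper determines how large the clusters of degree $5$ edges can be, in a triangulated $3$-manifold with edge degrees $5$ and $6$, before hyperbolicity is lost. All manifolds are connected and their triangulations are simplicial.

\begin{defn}[Clusters]
The \emph{degree} of an edge of a triangulated $3$-manifold is the number of tetrahedra around it. A \emph{$5/6$-triangulation} has all edge degrees equal to $5$ or $6$. A vertex $u$ in the link of $v$ has the same degree as the edge $vu$, and we call both of them \emph{thin} when this degree is $5$. A \emph{cluster} is a connected component of the subgraph of a vertex link spanned by its thin vertices. Its \emph{size} is its number of vertices.
\end{defn}

All clusters have size one exactly when no triangle has two thin edges. The $5/6$-triangulations with this property are the \emph{$5/6^*$-triangulations}. Confirming a conjecture of Thurston, Elder, McCammond and Meier \cite{EMM} showed that a closed $5/6^*$-triangulated $3$-manifold has word-hyperbolic fundamental group. We find the exact range of cluster sizes for which this holds.

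\begin{thm}[Main Theorem]\label{thm:main}
If a closed $3$-manifold $M$ has a $5/6$-triangulation whose clusters have size at most $3$, then $M$ is aspherical, $\pi_1(M)$ is word-hyperbolic, and $M$ admits a Riemannian metric of constant curvature $-1$.

On the other hand, there is a closed $3$-manifold whose fundamental group contains $\Z^2$ and which has a $5/6$-triangulation with clusters of size at most $4$ and with at most two thin edges in each triangle.
\end{thm}

The second part also shows that Thurston's hypothesis cannot be relaxed by allowing one more thin edge per triangle. Most of the argument needs no upper bound on the degrees.

\begin{thm}[Arbitrary degrees]\label{thm:general}
Let $M$ be a closed triangulated $3$-manifold whose edges have degree at least $5$ and whose clusters have size at most $3$. Suppose that each cycle of length at most $6$ in a vertex link has at most six thin vertices strictly on one of its sides. Then $\pi_1(M)$ is word-hyperbolic and $\pi_2(M)=0$.
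\end{thm}

The condition on cycles is automatic for $5/6$-triangulations, since each link then has exactly twelve thin vertices.

The proof in \cite{EMM} uses a computer to show that a certain piecewise Euclidean metric is non-positively curved. We do not construct such a metric on the given triangulation. We prove word-hyperbolicity and asphericity combinatorially, and the metric of curvature $-1$ then comes from Perelman's geometrization theorem.

The closest later work is that of Osajda \cite{Os}. He reproved Thurston's conjecture without a computer and extended it to $8$-located locally $5$-large complexes. Among the triangulations in the first part of Theorem~\ref{thm:main}, only the $5/6^*$-triangulations are $8$-located (Remark~\ref{rem:located}). The weaker condition of $7$-location gives a quadratic isoperimetric inequality \cite{HL} and asphericity \cite{GP}. Our use of minimal simplicial diagrams follows \cite{JS} and \cite{HL}. The links in a $5/6$-triangulation are dual to fullerenes, and our clusters are the pentagonal clusters studied in \cite{BBFPV}.

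\medskip

\noindent
{\bf Structure of the paper:} Section~\ref{sec:cycles} classifies the short cycles in a vertex link. Sections~\ref{sec:diagrams} and~\ref{sec:small} use this classification to control the vertices of degree $5$ and $6$ in a minimal diagram, and Section~\ref{sec:charges} converts that control into a curvature inequality. Section~\ref{sec:paths} shows that the fundamental group is infinite. The examples are in Section~\ref{sec:examples}, and the theorems are assembled in Section~\ref{sec:main}.

\section{Short cycles}\label{sec:cycles}

In this section we describe the discs bounded by short cycles in a link. For fullerenes, related classifications are in \cite{KM} and \cite{KS}. A \emph{cycle} is an embedded edge loop. If $D$ is a triangulated disc or sphere and $k(v)$ is the number of triangles at $v$, the Gauss--Bonnet formula reads
\begin{equation}\label{eq:gb}
\sum_{v\notin\partial D}(6-k(v))+\sum_{v\in\partial D}(3-k(v))=6\chi(D).
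\end{equation}

\begin{defn}[Admissible spheres]
A triangulated $2$-sphere is \emph{admissible} if its vertices have degree at least $5$, its clusters have size at most $3$, and each cycle of length at most $6$ has at most six thin vertices strictly on one of its sides.
\end{defn}

\begin{defn}[Standard discs]
The \emph{core} of a disc is its set of interior vertices, and the disc is \emph{empty} if its core is empty. Its \emph{pattern} is the cyclic sequence of the numbers of triangles at its boundary vertices. The following five discs are \emph{standard}.
\begin{center}
\begin{tabular}{lll}
disc & core & pattern\\ \hline
$5$-wheel & one thin vertex & $(2,2,2,2,2)$\\
$6$-wheel & one vertex of degree $6$ & $(2,2,2,2,2,2)$\\
eared wheel & one thin vertex & $(1,3,2,2,2,3)$\\
pair & two adjacent thin vertices & $(3,2,2,3,2,2)$\\
triple & three mutually adjacent thin vertices & $(3,2,3,2,3,2)$
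\end{tabular}
\end{center}
An eared wheel is a $5$-wheel with a triangle attached along a boundary edge. No standard pattern has an entry above $3$ or two consecutive $3$'s.
\end{defn}

\begin{lem}[Short cycles]\label{lem:short}
In an admissible sphere, a cycle of length at most $6$ bounds an empty or standard disc on one side and has at least six vertices strictly on the other side. In particular, cycles of length $3$ and $4$ bound empty discs.
\end{lem}

\begin{proof}
By \eqref{eq:gb} there are at least twelve thin vertices, and each has at least three neighbors that are not thin. So the sphere has at least $15$ vertices. It therefore suffices to show that a disc $\Delta$ with boundary length $n\le 6$ and with $p\le 6$ thin interior vertices is empty or standard. We induct on the number of triangles, the case of one triangle being clear.

If an interior edge joins two boundary vertices, it cuts $\Delta$ into two discs whose boundary lengths add up to at most $8$. By induction, either both are empty, or one is a $5$-wheel and the other is a triangle.

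Otherwise the interior of $\Delta$ deformation retracts to the subcomplex $K$ spanned by the core, so $K$ is contractible. If $K$ is a point then $\Delta$ is a wheel, so assume it is not. Let $q$ be the length of the boundary walk of $K$. There are $n$ triangles with two boundary vertices and $q$ triangles with one, so \eqref{eq:gb} gives
\[
q=n-6+\sum_{v\in K}(6-\deg v)\le p\le 6 .
\]
Suppose that every vertex of $K$ is on its boundary walk. Then $|K|\le q\le p\le|K|$, where $|K|$ counts vertices. Hence $K$ lies in a cluster and $q=|K|$. So $K$ is an edge or a triangle, and $\Delta$ is a pair or a triple.

In the remaining case $K$ contains a maximal disc $\Delta'$ that is not empty. By induction $\Delta'$ is standard, so its boundary has length at least $5$. Any further part of $K$ would add at least $2$ to $q$. Thus $K=\Delta'$ and $p\ge q\ge5$. If $K$ is a $6$-wheel, then $p=6$ and its boundary lies in a cluster. In any other standard disc all thin vertices, except possibly the tip of an ear, lie in one cluster, so $p\le4$. Both cases are impossible.
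\end{proof}

\section{Diagrams and moves}\label{sec:diagrams}

Until the end of Section~\ref{sec:charges}, $M$ is a closed triangulated $3$-manifold with admissible vertex links, and $X$ is its universal cover with a fixed orientation.

\begin{defn}[Optimal diagrams]
A \emph{diagram} is an oriented disc or sphere $D$, divided into triangles, with a map $D\to X$ that sends each triangle simplicially to a simplex. Each triangle has three distinct vertices, but we allow double edges and degenerate images. We consider either all disc diagrams whose boundary maps isomorphically to a given cycle, or all homotopically non-trivial spherical diagrams. In either family, a diagram is \emph{minimal} if it has the fewest triangles.

An interior vertex of degree $5$ or $6$ in $D$ is a \emph{$5$-vertex} or a \emph{$6$-vertex}. These vertices are \emph{small}, and all others, including the boundary vertices, are \emph{big}. A minimal diagram is \emph{optimal} if it has as many $5$-vertices as possible. We use the same name for a cell of $D$ and its image. The word \emph{thin} always refers to the image.
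\end{defn}

\begin{lem}[Minimal diagrams]\label{lem:minimal}
A minimal diagram is a simplicial complex, and the map is injective on each triangle. Interior vertices have degree at least $5$. The neighbors of a small vertex $v$ map to a cycle in the link of $v$ in $X$, and this cycle bounds a standard disc.
\end{lem}

\begin{proof}
The first assertion is standard (compare \cite[Section~1]{JS}). In a disc, the region inside a double edge can be cut out. A double edge in a sphere splits it into two smaller spheres, one of which is non-trivial. Once $D$ is simplicial, an edge that maps to a point can be contracted, which removes two triangles.

Let $v$ be an interior vertex of degree $k\le6$. Its neighbors map to a closed path in the link. If this path repeats a vertex, it splits into closed paths of length at most $4$. By Lemma~\ref{lem:short}, it can then be filled by a triangulated polygon with no interior vertex and possibly degenerate triangles. The same is true if it is a cycle bounding an empty disc. In either case we could replace the $k$ triangles at $v$ by $k-2$ triangles. So the path is a cycle bounding a standard disc, and $k\ge5$.
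\end{proof}

\begin{defn}[Sides]
The orientations single out a \emph{right} and a \emph{left} tetrahedron on each triangle of a minimal diagram. The fourth vertex of the right tetrahedron is the \emph{right apex} of the triangle. Let $e$ be an edge of $D$ with a small endpoint. The two vertices that form triangles of $D$ with $e$ are \emph{opposite} to $e$. These two triangles divide the tetrahedra around $e$ into $r(e)$ on the right and $l(e)$ on the left, so $r(e)+l(e)=\deg e\ge 5$.

The cycle of a small vertex $v$ cuts its link into a right disc and a left disc. Their patterns are the values of $r$ and of $l$ on the edges at $v$. Exactly one of the two discs is standard. Accordingly $v$ is an \emph{R-vertex} or an \emph{L-vertex}, and the \emph{core} of $v$ is the core of that disc. We call $v$ a \emph{cone} if the standard disc is a $5$-wheel or a $6$-wheel, and \emph{firm} otherwise. Every $5$-vertex is a cone. Every statement below has a mirror image, with left and right exchanged, which we use freely.
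\end{defn}

\begin{defn}[Moves]
To \emph{push} a cone is to change its image to its core vertex. This turns an R-cone into an L-cone and vice versa. If $r(e)=1$, the two triangles on $e$ lie in a tetrahedron, and we may \emph{flip} $e$, replacing it by the edge between its opposite vertices. A flip changes the cycles of only these four vertices. Both moves take minimal diagrams to minimal diagrams, and a push changes no degrees in $D$.
\end{defn}

\begin{lem}[Cones]\label{lem:cones}
In a minimal diagram no two cones are adjacent. Pushing a cone does not change the side of any other small vertex, or whether it is firm. An R-vertex adjacent to $m$ R-cones has at least $m+1$ vertices in its core.
\end{lem}

\begin{proof}
Let $x$ be an R-cone with a small neighbor $v$. Pushing $x$ moves the cycle of $v$ across the two triangles of its right disc that contain $x$. The result is again a cycle, by Lemma~\ref{lem:minimal}. So the right disc loses one interior vertex and the left disc gains one. By Lemma~\ref{lem:short} the side of $v$ is unchanged.

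If $v$ were an R-cone, its right disc would become empty, which is impossible. If $v$ were an L-cone, the edge $vx$ would have degree $4$. So cones are not adjacent, either before or after the push, and they can be pushed independently. For the last assertion, push all $m$ cones. The core loses $m$ vertices and remains non-empty.
\end{proof}

From now on $D$ is optimal. We say that $D$ is in \emph{R-position} if all its cones are R-cones. This can be arranged by pushes.

\begin{lem}[Firm vertices]\label{lem:firm}
Let $D$ be in R-position and let $v$ be a firm R-vertex.
\begin{enumerate}
\item The standard disc of $v$ is a pair or a triple. We call $v$ a \emph{pair vertex} or a \emph{triple vertex}.
\item A pair vertex lies on at most one thin edge of $D$, and a triple vertex on none.
\item For a core vertex $w$ of $v$, call the vertices of the cycle of $v$ that are adjacent to $w$ in the standard disc a \emph{sector}. A sector contains at most two firm R-vertices.
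\end{enumerate}
Moreover, at most two neighbors of a $5$-vertex are firm R-vertices, and no cone is surrounded by firm R-vertices.
\end{lem}

\begin{proof}
Suppose that the disc is an eared wheel, and flip the edge at $v$ with $r=1$. Then $v$ becomes a $5$-vertex. The other three vertices whose degrees change were joined to $v$ by edges with $r\neq2$, so they were not $5$-vertices. This contradicts optimality and proves (1). Each boundary vertex of a pair or a triple is adjacent to the core, so the bound on clusters gives (2).

By (1), if $w$ is the right apex of a triangle at a firm R-vertex $y$, then $w$ is in the core of $y$ and $yw$ is thin. Hence $v$ and the firm R-vertices in the sector of $w$ lie in one cluster in the link of $w$, which gives (3). In the same way, the firm R-neighbors of a cone with core $w$ are thin in the link of $w$, and so is the cone itself if it is a $5$-vertex.
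\end{proof}

The type and the pattern of a firm R-vertex are always read in R-position, and those of a firm L-vertex in L-position. We write $\rho(e)$ for the value of $r(e)$ in R-position and $\lambda(e)$ for the value of $l(e)$ in L-position. An edge is \emph{mixed} if it joins a firm R-vertex to a firm L-vertex.

\begin{lem}[Mixed edges]\label{lem:mixed}
Let $e$ be a mixed edge.
\begin{enumerate}
\item If $\rho(e)=2$, or $\lambda(e)=2$, or a cone is opposite to $e$, then $e$ is thin.
\item If a cone is opposite to $e$, then the other opposite vertex is big.
\item Some big vertex is within distance $2$ of both ends of $e$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c$ be the number of cones opposite to $e$. Pushing such a cone moves one tetrahedron around $e$ from one side to the other, so
\[
\deg e+c=\rho(e)+\lambda(e)\le 6 .
\]
This proves (1). Write $e=vu$, with $v$ the R-vertex. We shall use the following observation.
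\begin{quote}
$(*)$ If $e$ is thin, and an opposite vertex $y$ is not a cone and has $\rho(vy)=\lambda(uy)=2$, then $y$ is big.
\end{quote}
Indeed, if $y$ were firm then one of $vy$, $uy$ would be mixed. It would be a second thin edge at $v$ or $u$, contrary to Lemma~\ref{lem:firm}(2).

If $c>0$, then $c=1$ and $\rho(e)=\lambda(e)=3$. The entries next to a $3$ in a pair or triple pattern are $2$'s, so $(*)$ gives (2).

For (3) we may assume that $e$ lies in a triangle of firm vertices. By symmetry this triangle is $uvv'$, where $u$ is an L-vertex and $v,v'$ are R-vertices. One of $\lambda(uv),\lambda(uv')$ equals $2$, and after renaming $v$ and $v'$ we may take $\lambda(uv)=2$. Then $uv$ is thin, $\rho(uv)=3$, and no cone is opposite to $uv$. So $u$ is a pair vertex and $uv'$ is not thin, which forces $\lambda(uv')=3$. The other vertex $y$ opposite to $uv$ therefore has $\lambda(uy)=2$ and $\rho(vy)=2$. It is big by $(*)$.
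\end{proof}

\section{Small vertices}\label{sec:small}

The $5$-vertices carry the positive curvature of $D$. In this section we show that there are many big vertices near each of them.

\begin{lem}[Runs]\label{lem:runs}
Let $x$ be a $5$-vertex. If $a$ is a pair R-vertex adjacent to $x$, then the vertex $b$ opposite to $ax$ with $\rho(ab)=2$ is big. No three consecutive neighbors of $x$ are small.
\end{lem}

\begin{proof}
Work in R-position. Since $r(ax)=2$, the pair pattern shows that there is exactly one such $b$. Let $y$ be the second vertex opposite to $ab$. By Lemma~\ref{lem:cones}, neither $b$ nor $y$ is a cone. Push $x$, so that $r(ab)=1$, and flip $ab$. If $b$ were small, then $a$ and $b$ would become $5$-vertices while only $x$ ceased to be one. This contradicts optimality.

So if three consecutive neighbors of $x$ are small, the middle one is a triple vertex. It lies on no thin edge, so by Lemma~\ref{lem:mixed}(1) all three have the same side. This contradicts Lemma~\ref{lem:firm}.
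\end{proof}

\begin{defn}[Double push]\label{def:double}
Let $a$ be a triple R-vertex, with $D$ in R-position. Label its neighbors $c_1,d_3,c_2,d_1,c_3,d_2$ in cyclic order, so that $r(ac_i)=2$ and $r(ad_i)=3$. Let $w_i$ be the core vertex adjacent to $c_i$. Only the $c_i$ can be cones, and by Lemma~\ref{lem:cones} at most two of them are.

If $c_1$ and $c_2$ are cones, we can push both, so that $r(ad_3)=1$, and then flip $ad_3$. We call this the \emph{double push} at $a$. It makes $a$ an R-cone of degree $5$. It makes $c_1$ and $c_2$ adjacent, raises their degrees by one, and lowers the degree of $d_3$ by one.
\end{defn}

A \emph{lozenge} consists of two adjacent $6$-vertices and the two vertices opposite to the edge between them, provided that these are both $5$-vertices.

\begin{lem}[Lozenges]\label{lem:lozenge}
The $6$-vertices of a lozenge $\Lambda$ are triple vertices of the same side. A double push at one of them gives an optimal diagram in which $\Lambda$ is again a lozenge, with $5$-vertices and $6$-vertices exchanged, and with $6$-vertices of the other side. We call this \emph{switching} $\Lambda$.

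Each $v\in\Lambda$ has three consecutive neighbors outside $\Lambda$, of which the first and the last are big. If the middle one $o$ is small, then it is firm and lies in no lozenge. In that case, when $v$ is a $5$-vertex, the side of $o$ is opposite to that of the $6$-vertices of $\Lambda$.

Distinct lozenges are disjoint. Switching changes neither the set of lozenges nor the side of a firm vertex outside $\Lambda$.
\end{lem}

\begin{proof}
Each $6$-vertex of $\Lambda$ has two cone neighbors, so it is a triple vertex. By Lemma~\ref{lem:mixed} the two have the same side, say R. After the double push, the left discs of the two new $6$-vertices are eared wheels, so these are L-vertices. The number of $5$-vertices is unchanged.

After switching if necessary, $v$ is a $5$-vertex. Lemma~\ref{lem:runs} shows that the first and last outside neighbors are big, and Lemmas~\ref{lem:cones} and~\ref{lem:firm} show that a small $o$ is firm and has the stated side.

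It follows that each lozenge is a connected component of the union of the triangles with three small vertices. So lozenges are disjoint, and switching one of them does not affect the others. If $o$ were in a lozenge, switching would produce adjacent $5$-vertices. Finally, a switch consists of pushes and a flip inside $\Lambda$, so it preserves the sides of the firm vertices outside $\Lambda$.
\end{proof}

\begin{defn}[Sources and donors]
A \emph{source} is either a vertex of a lozenge or a $5$-vertex in no lozenge. The latter are \emph{single} sources. All other small vertices are \emph{donors}, and $n(a)$ denotes the number of sources adjacent to a donor $a$. These notions are unaffected by pushes and switches. A donor with $n(a)>0$ is firm, and every small neighbor of a single source is a donor.

We say that $D$ is in \emph{R-form} if it is in R-position and the $6$-vertices of every lozenge are L-vertices. This can be arranged by switches and pushes. By Lemma~\ref{lem:lozenge}, in R-form every firm R-vertex is a donor, and the sources adjacent to it are exactly its $5$-vertex neighbors.
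\end{defn}

\begin{lem}[Donors]\label{lem:donors}
Let $D$ be in R-form and let $a$ be a firm R-vertex. Then $n(a)\le2$, and:
\begin{enumerate}
\item If $n(a)=2$, then $a$ is a triple vertex. Label its neighbors as in Definition~\ref{def:double}, with sources $c_1,c_2$. Then $d_3$ is big, and each of $d_1,c_3,d_2$ is either big or a firm R-vertex with $n\le1$.
\item If $n(a)\ge1$, then $a$ has at least two big neighbors.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma~\ref{lem:cones} gives $n(a)\le2$, with equality only for a triple vertex.

Suppose $n(a)=2$. The vertex $d_3$ is big because $a$ is in no lozenge. None of $d_1,c_3,d_2$ is a cone. None is a firm L-vertex, since by Lemma~\ref{lem:mixed}(1) it would be joined to $a$ by a thin edge. These three vertices form a sector, so one of them is big, which proves (2) in this case.

Let $v$ be one of the three that is a firm R-vertex, and suppose $n(v)=2$. Then the core of $v$ has three vertices. Perform the double push at $a$. If it pushes $j$ of the two sources at $v$, then the core of $v$ now has $3-j$ vertices. But $v$ is now adjacent to at least $3-j$ R-cones, namely $a$ and the remaining $2-j$ sources. This contradicts Lemma~\ref{lem:cones} and proves (1).

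Now suppose $n(a)=1$. List the neighbors of $a$ cyclically as $b',x,b,c,d,c'$, where $x$ is the source. By Lemma~\ref{lem:runs} we may assume that $b'$ is big. Suppose that all the others are small. Lemma~\ref{lem:runs} gives $r(ab)=3$, and so $r(ac)=2$. Since $c$ is small, Lemma~\ref{lem:mixed}(2) shows that $b$ is a firm R-vertex.

{\bf Case 1: $a$ is a pair vertex.} Then $r(ad)=2$, the only cone adjacent to $a$ is $x$, and $b,c,d,c'$ is a sector. So at least one of $c,d$ is a firm L-vertex. Such a vertex is joined to $a$ by a thin edge, so exactly one of them, say $u$, is an L-vertex. The other, say $v$, is a firm R-vertex. Since $\rho(ua)=2$ we have $\lambda(ua)=3$, and hence $\lambda(uv)=2$. So $ua$ and $uv$ are both thin, contrary to Lemma~\ref{lem:firm}(2).

{\bf Case 2: $a$ is a triple vertex.} Then $r(ad)=3$ and $r(ac')=2$. Since $a$ is on no thin edge, neither $c$ nor $c'$ is a firm L-vertex. If $c$ were a cone, it would be a $6$-vertex. The double push of $x$ and $c$ would then create two $5$-vertices and destroy only one. So $c$ is a firm R-vertex. As $b,c,d$ is a sector, $d$ is a firm L-vertex. The edge $ad$ is not thin, so $\lambda(ad)=3$ and $c'$ is not a cone. Hence $dc$ and $dc'$ are both mixed with $\lambda=2$. They are both thin, again contrary to Lemma~\ref{lem:firm}(2).
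\end{proof}

One configuration needs a stronger estimate. Call a big vertex \emph{heavy} if it is interior and has degree at least $8$, or if it is on the boundary and lies in at least five triangles.

\begin{lem}[Heavy vertices]\label{lem:heavy}
Let $x$ be a single source with three small neighbors. If one of the two consecutive small neighbors has $n=2$, then $x$ has a heavy neighbor.
\end{lem}

\begin{proof}
Call that neighbor $a$. We may assume that $a$ is an R-vertex, that $D$ is in R-form, and that $x=c_2$ in the notation of Lemma~\ref{lem:donors}(1). Then $d_1,a,d_3,u$ are consecutive neighbors of $x$, where $d_1$ and $a$ are firm R-vertices and $u$ is small. By Lemma~\ref{lem:firm}, $u$ is a firm L-vertex. Also $x,a,d_1$ form a cluster of size $3$ in the link of $w_2$, so the edge $w_2d_3$ is not thin.

We claim that $d_3$ is heavy. It has the four interior neighbors $c_1,a,c_2,u$, so this is clear if it is on the boundary. Suppose that it is interior of degree $7$, and perform the double push at $a$. Now $d_3$ is a $6$-vertex with consecutive neighbors $c_1,c_2,u$, and $c_2$ maps to $w_2$. The pushes give $l(d_3c_1)=l(d_3c_2)=2$, and the flip raises both numbers to $3$. No standard pattern has consecutive $3$'s, so $d_3$ is an R-vertex.

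Since $d_3c_2$ is not thin, $r(d_3c_2)=3$. Hence $r(d_3c_1)\le2$ and $r(d_3u)\le2$. We also have $l(d_3u)\le3$, because $u$ is still an L-vertex. So both $d_3c_1$ and $d_3u$ are thin, with $r=2$. The standard disc of $d_3$ has consecutive entries $2,3,2$, so it is a pair or a triple. It has two thin boundary vertices, which produces a cluster of size at least $4$.
\end{proof}

\section{Charges}\label{sec:charges}

We now compare the number of $5$-vertices with the negative curvature at the big vertices. Charges are measured in sevenths of the unit in \eqref{eq:gb}, so that an interior vertex of degree $7$ can afford to give away $1$ for each of its corners.

\begin{defn}[The rules]
A donor $a$ is \emph{isolated} at an adjacent source $v$ if both vertices opposite to $av$ are big. Charge is transferred by three rules.
\begin{enumerate}
\item In each triangle that has a small vertex, each big vertex gives $1$, which is shared equally among the small vertices of the triangle.
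\item Each heavy vertex gives $3/2$ to each adjacent single source.
\item A donor with $n=1$ gives $7/4$ to the adjacent source. A donor with $n=2$ gives $3/2$ to each adjacent source at which it is isolated, and $1/2$ to each other adjacent source.
\end{enumerate}
The \emph{surplus} $s(v)$ of a small vertex is its net income, reduced by $7$ for a single source and by $7/2$ for a vertex of a lozenge. It is a multiple of $1/4$. Let $S$ be the total surplus, and let $T$ be the number of triangles with three big vertices.
\end{defn}

\begin{lem}[Surplus]\label{lem:surplus}
Every small vertex has $s\ge0$, and is joined to a vertex with $s>0$ by a path of small vertices of length at most $4$.
\end{lem}

\begin{proof}
Suppose that a small vertex has $\beta>0$ big neighbors, and that its small neighbors form $\nu$ runs in the cyclic order. It receives $2\beta-\nu\ge\beta$ from the first rule.

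Consider a donor with a big neighbor. If $n\le1$, then $s>0$ by Lemma~\ref{lem:donors}(2). If $n=2$, it receives at least $2$. It gives at most $2$ unless it is isolated at both sources, in which case $\beta\ge3$ and it gives $3$. So $s\ge0$. A donor with no big neighbor has $n=0$ and $s=0$.

A vertex of a lozenge receives $5$ from the first rule if its middle outside neighbor is big. Otherwise it receives $2$ from the first rule and at least $3/2$ from that neighbor. So $s\ge0$.

By Lemma~\ref{lem:runs}, the runs of small neighbors of a single source are as in the table. An isolated donor gives at least $3/2$. By Lemma~\ref{lem:donors}(1), at most one donor in a run of length two has $n=2$. The last line uses Lemma~\ref{lem:heavy}.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
run lengths & income at least\\ \hline
none & $10$\\
$1$ & $7+\frac32$\\
$2$ & $5+\frac74+\frac12$\\
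$1,1$ & $4+\frac32+\frac32$\\
$1,2$, with $n=1$ on the long run & $2+\frac32+\frac74+\frac74$\\
$1,2$, otherwise & $2+\frac32+\frac74+\frac12+\frac32$
\end{tabular}
\end{center}
Each entry is at least $7$, which proves the first assertion.

A donor with $n=2$ has $s>0$ if $d_1,c_3,d_2$ are all big. Otherwise Lemma~\ref{lem:donors}(1) shows that it is adjacent to a donor with $n\le1$. That donor has a big neighbor, either because it is adjacent to a source or because it is $c_3$ and $d_1$ is big. So it has $s>0$. A source either has $s>0$ or is adjacent to a donor. Thus every small vertex with a big neighbor is within two steps, through small vertices, of a vertex with $s>0$.

It remains to see that each small vertex is within distance $3$ of a big one. By Lemma~\ref{lem:firm}, a cone with no big neighbor is opposite to a mixed edge, so it is within distance $2$ of a big vertex by Lemma~\ref{lem:mixed}(2). By Lemma~\ref{lem:firm}(3), a firm vertex with no big neighbor is adjacent to a cone or lies on a mixed edge. In the latter case Lemma~\ref{lem:mixed}(3) applies.
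\end{proof}

\begin{thm}[Curvature inequality]\label{thm:curv}
Put $\varphi(k)=21-6k$ for $k\le4$ and $\varphi(k)=21-21k/4$ for $k\ge5$. Every optimal diagram satisfies
\[
42\,\chi(D)+S+3T\le\sum_{v\in\partial D}\varphi(k(v)).
\]
\end{thm}

\begin{proof}
Let $N$ be the number of $5$-vertices. The big vertices give away a total of $7N+S$. Charge them also for their corners in the $T$ remaining triangles. A big vertex in $k$ triangles has at most $k/2$ neighbors that are $5$-vertices, since these are pairwise non-adjacent. So its total cost is at most $k$, or at most $7k/4$ if it is heavy. For an interior vertex this is at most $7(k-6)$. For a boundary vertex it is at most $\varphi(k)-7(3-k)$. Summing gives
\[
7N+S+3T\le \sum_{\text{interior big}}7(k-6)+\sum_{\partial D}\bigl(\varphi(k)-7(3-k)\bigr),
\]
and the result follows from \eqref{eq:gb}.
\end{proof}

\begin{cor}[Linear filling]\label{cor:linear}
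We have $\pi_2(X)=0$, and every cycle of length $m$ in $X$ bounds a diagram with at most $10^6m$ triangles.
\end{cor}

\begin{proof}
An optimal non-trivial sphere would satisfy $84\le0$. For an optimal disc, $\varphi\le15$ gives $S+3T\le15m$. At most $4S$ vertices have positive surplus. Small vertices have degree at most $6$, so by Lemma~\ref{lem:surplus} there are at most $4S(1+6+\dots+6^4)=6220\,S$ of them. The number of triangles is at most $6\cdot6220\,S+T$.
\end{proof}

\section{Straight paths}\label{sec:paths}

Corollary~\ref{cor:linear} leaves open the possibility that $X$ is finite. For $5/6$-triangulations we rule this out by finding a path that turns too little to close up.

\begin{lem}[Distant vertices]\label{lem:distant}
Let $z$ be a vertex of an admissible sphere with all degrees $5$ or $6$. Some thin vertex is at distance at least $3$ from $z$. If $z$ is thin, some vertex is at distance at least $4$ from $z$.
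\end{lem}

\begin{proof}
Since cycles of length $3$ and $4$ bound empty discs, the vertices at distance $2$ from $z$ form a cycle $C$ around the link of $z$. A vertex of $C$ has \emph{type $1$} or \emph{type $2$} according to its number of neighbors in that link. Each neighbor $y$ of $z$ is adjacent to two vertices of type $2$. They are consecutive on $C$ if $y$ is thin, and otherwise they are separated by one vertex of type $1$. Thus vertices of type $1$ are never consecutive.

If $z$ has degree $d$ and has $j$ thin neighbors, then $|C|=2d-j$, and at most three quarters of the vertices of $C$ are thin. We have $j\le2$ when $d=5$ and $j\le4$ when $d=6$. So at most ten of the twelve thin vertices are within distance $2$ of $z$. This proves the first assertion.

The cycle $C$ has no chord. Indeed, let $t,t'\in C$ be adjacent, with neighbors $y,y'$ in the link of $z$. It is enough to find a common neighbor of $t$ and $t'$ in that link. This is clear if $y=y'$. If $y$ and $y'$ are adjacent, use a diagonal of the $4$-cycle $ytt'y'$. Otherwise the $5$-cycle $zytt'y'$ cannot bound an empty disc, so it bounds a wheel, and we use the center.

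It follows that the vertices beyond $C$ span a contractible complex $K$. Suppose that $z$ is thin and that every vertex of $K$ is adjacent to $C$. Then the blocks of $K$ are edges and empty discs, and $K$ is not a point because $|C|\ge8$.

Let $t\in K$ be a non-cut vertex with $\kappa$ neighbors in $K$. Its other neighbors form a path in $C$. Each inner vertex of this path lies in just two triangles outside $C$, so it is thin and of type $2$. Two consecutive thin vertices of type $2$, together with their common neighbor $y$ and with $z$, would lie in one cluster. So the path has at most three vertices, and $\kappa\ge2$. If $\kappa=2$, call $t$ an \emph{ear}. An ear is thin, and the middle vertex $m$ of its path is thin. The ends of its path have type $1$, since otherwise $z,y,m,t$ would lie in one cluster for some $y$.

An end block of $K$ is therefore a triangulated polygon. Root its dual tree at a boundary edge containing the cut vertex, if there is one, and consider a deepest triangle. We find a non-cut vertex $t'$ that either has $\kappa\le3$ and is next to an ear $t$ on the polygon, or has $\kappa=4$ and lies between two ears $t,t^*$. Let $\alpha\in C$ be the vertex forming a triangle with $tt'$. It has type $1$.

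In the first case $t'$ has at least two neighbors on $C$. So $\alpha$ lies in exactly three triangles outside $C$ and is thin. Then $m,t,\alpha$ is a whole cluster, so $t'$ has degree $6$ and has three neighbors on $C$. The middle one is thin, adjacent to $\alpha$, and different from $m$, which is a contradiction.

In the second case $t'$ is not thin, since otherwise $m,t,t',t^*$ would lie in one cluster. So $t'$ has exactly two neighbors on $C$. They are consecutive and both have type $1$, which is again a contradiction.
\end{proof}

\begin{lem}[Infinite cover]\label{lem:infinite}
If $M$ is $5/6$-triangulated with clusters of size at most $3$, then its universal cover $X$ is infinite.
\end{lem}

\begin{proof}
The \emph{angle} of an edge path at a vertex is the distance, in the link of that vertex, between the previous and the next vertex. Build an infinite path using Lemma~\ref{lem:distant}. After a thin edge, continue with angle at least $4$. After any other edge, continue along a thin edge with angle at least $3$. All angles are at least $3$, and no two consecutive angles equal $3$.

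If the path returned to a vertex, its first return would close up a cycle. Take an optimal diagram for this cycle. At every boundary vertex except the one where the cycle closes, $k(v)$ is at least the angle. Now $\varphi(3)=3$, $\varphi(k)\le-3$ for $k\ge4$, and $\varphi\le15$ in all cases. Theorem~\ref{thm:curv} gives $42\le15+3$, which is false.
\end{proof}

\section{Examples}\label{sec:examples}

Both of our examples come from a triangulated manifold on which a Coxeter group acts properly and cocompactly. Finitely generated Coxeter groups are virtually torsion-free and residually finite. So a suitable subgroup of finite index acts freely and has a closed simplicial quotient with the same links. The first example shows that the Main Theorem covers new triangulations.

\begin{exmp}[Clusters of size three]
Take the compact hyperbolic Coxeter tetrahedron whose diagram is a $4$-cycle labeled $5,3,3,3$. Wythoff's construction, applied to one end of the edge labeled $5$, tiles hyperbolic space by regular tetrahedra, dodecahedra and icosidodecahedra. Around each edge we see, in order, a tetrahedron, an icosidodecahedron, a dodecahedron and another icosidodecahedron.

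Cone each dodecahedron and each icosidodecahedron from its center. Then replace the bipyramid on each pentagon by five tetrahedra around its axis. The axes and the original edges have degree $5$, and the edges from a center to an original vertex have degree $6$. Two thin edges lie in a common triangle only when they belong to one of the regular tetrahedra. So the clusters have sizes $1$ and $3$, and some tetrahedra have six thin edges.
\end{exmp}

\begin{rem}[Location]\label{rem:located}
In \cite{Os}, a flag complex is $8$-located if every double wheel of boundary length at most $8$ lies in a ball of radius $1$. Suppose that a flag $5/6$-triangulation with clusters of size at most $3$ has adjacent thin vertices $w,w'$ in the link of $a$. They form the core of a pair. Its boundary cycle has no chord, by Lemma~\ref{lem:short} and the lower bound on degrees. Let $x$ be a vertex of this cycle adjacent to $w$ but not to $w'$.

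The wheel on this cycle with center $a$, and the wheel on the link of $xw$ with center $x$, form a double wheel of boundary length at most $8$. Some of its vertices are not adjacent to $a$. If it lay in the ball around another vertex, the cycle would have a chord or would bound a $6$-wheel in the link of $a$, and neither is possible. So the triangulation is not $8$-located.
\end{rem}

The second example is a flat slab, closed up by Davis's reflection construction \cite[Chapters 5 and 10]{Da}.

\begin{defn}[The slab]
In $\R^2\times[-1,1]$ place a vertex, named $(i,j)$, over each lattice point. It has height $1$ if $i+j$ is even and height $-1$ if $i+j$ is odd. Triangulate the upper plane and the lower plane, respectively, by the triangles
\begin{align*}
&\{(i,j-1),\,(i,j+1),\,(i\pm1,j)\},\quad i+j\text{ odd},\\
&\{(i-1,j),\,(i+1,j),\,(i,j\pm1)\},\quad i+j\text{ even}.
\end{align*}
Cone each such triangle to $(i,j)$, and add the tetrahedron spanned by the four corners of each unit square. This triangulates the slab.

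Now attach more tetrahedra to both planes. On each triangle $\delta$ attach a cone with a new apex $x_\delta$. Let $e$ be the edge between triangles $\delta$ and $\delta'$. If $e$ has length $\sqrt2$, attach $e*x_\delta*x_{\delta'}$. If $e$ has length $2$, attach $e*x_\delta*z_e$ and $e*x_{\delta'}*z_e$, where $z_e$ is a new vertex. The resulting complex $Y$ is homeomorphic to $\R^2\times[-1,1]$. The reflections $a,a',b,b'$ in $x=0$, $x=1$, $y=0$, $y=1$ act on $Y$, and so does $\theta(x,y,h)=(1-y,x,-h)$.
\end{defn}

\begin{defn}[The reflection group]
Let $P$ be the part of $Y$ over the unit square. It is a ball, and a fundamental domain for $\langle a,a',b,b'\rangle$. Put $v=(0,0)$, $v'=(1,1)$, $w=(1,0)$ and $w'=(0,1)$. Let $p$ and $q$ be the apexes over the triangles $\{v,v',bv'\}$ and $\{v,v',b'v\}$, and let $z$ be the new vertex over the edge $\{v,b'v\}$.

The faces of $P$ are its four sides, the quadrilateral $t=vpqz$, and the three images of $t$ under powers of $\theta$. The top of $P$ consists of $t$ and $t'=\theta^2t$. Let $W$ be the Coxeter group with one generator for each face and the following orders $m$. Disjoint faces have $m=\infty$, adjacent sides have $m=2$,
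\[
m(t,a)=m(t,b)=2,\qquad m(t,b')=m(t,t')=3,
\]
and $m$ is invariant under $\theta$.

The twelve corners of $P$ are the images of $v$, $q$ and $z$ under powers of $\theta$. The groups at these three corners are
\[
W_v=\langle a,b,t\rangle,\qquad W_q=\langle b',t,t'\rangle,\qquad W_z=\langle a,b',t\rangle,
\]
which are finite of orders $8$, $24$ and $12$. Hence the space $U$ obtained by reflecting $P$ in its faces is a $3$-manifold, on which $W$ acts properly and cocompactly. It is tiled by the translates of $Y$.

Exactly six tetrahedra meet at $z$. They form a bipyramid with base $\{v,b'v,tb'v\}$ and apexes $q$, $aq$. Replace them by two tetrahedra, deleting $z$, and do the same at all images of $z$ under $W$ and $\theta$.
\end{defn}

\begin{lem}[Clusters of size four]\label{lem:four}
This is a simplicial $5/6$-triangulation of $U$. Its clusters have size at most $4$, and no triangle has three thin edges.
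\end{lem}

\begin{proof}
Up to $W$ and $\theta$ there are six edges. Their links, read off from the construction in cyclic order, are as follows.
\begin{center}
\begin{tabular}{llc}
edge & link & degree\\ \hline
$\{v,w\}$ & $v',\ w',\ aw,\ bw',\ bv'$ & $5$\\
$\{v,q\}$ & $p,\ v',\ b'v,\ tb'v,\ tv'$ & $5$\\
$\{v,v'\}$ & $w,\ w',\ b'v,\ q,\ p,\ bv'$ & $6$\\
$\{v,b'v\}$ & $w',\ v',\ q,\ tb'v,\ aq,\ av'$ & $6$\\
$\{v,p\}$ & $v',\ q,\ tv',\ tbv',\ bq,\ bv'$ & $6$\\
$\{p,q\}$ & $v,\ v',\ t'v,\ t'tv',\ tt'v,\ tv'$ & $6$
\end{tabular}
\end{center}
The stabilizer of a point of $P$ is generated by the faces containing it. This shows that the vertices in each list are distinct. Each edge other than $\{v,b'v\}$ lies in $P$, and lies in every face containing both of its ends. So its pointwise stabilizer is the intersection of the stabilizers of its ends. The same holds for $\{v,b'v\}$, since $W_v\cap b'W_vb'=\langle a\rangle$. Hence edges are determined by their ends, and the triangulation is simplicial.

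The first two lines of the table give the clusters. In the link of $v$ they are $\{w,w',aw,bw'\}$, its image under $t$, and the four single vertices $q,aq,bq,abq$. In the link of $q$ they are the four images of $\{v,b'v,tb'v\}$ under $W_q$. Every vertex is equivalent to $v$ or to $q$.

Finally, color the $W$-orbits of $v,v',\theta p,\theta q$ black and those of $w,w',p,q$ white. Every thin edge joins a black vertex to a white one, so no triangle has three thin edges.
\end{proof}

\section{Main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The hypotheses say that all links are admissible. Corollary~\ref{cor:linear} gives $\pi_2(M)=0$. Every edge loop in $X$ decomposes into cycles and backtracks, so the same corollary gives a linear isoperimetric inequality for $X$. Hence $\pi_1(M)$ is word-hyperbolic \cite[Theorem III.$\Gamma$.2.6]{BH}.
\end{proof}

\begin{mainthm}[Main Theorem]
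If a closed $3$-manifold $M$ has a $5/6$-triangulation whose clusters have size at most $3$, then $M$ is aspherical, $\pi_1(M)$ is word-hyperbolic, and $M$ admits a Riemannian metric of constant curvature $-1$.

On the other hand, there is a closed $3$-manifold whose fundamental group contains $\Z^2$ and which has a $5/6$-triangulation with clusters of size at most $4$ and with at most two thin edges in each triangle.
\end{mainthm}

\begin{proof}
By \eqref{eq:gb} each link has twelve thin vertices, so Theorem~\ref{thm:general} applies. The universal cover is a simply connected $3$-manifold with $\pi_2=0$, and it is non-compact by Lemma~\ref{lem:infinite}. It is therefore contractible. Being word-hyperbolic, $\pi_1(M)$ contains no $\Z^2$.

By geometrization, a closed orientable aspherical $3$-manifold with no $\Z^2$ in its fundamental group is hyperbolic (see \cite[Chapter 1]{AFW}). If $M$ is not orientable, apply this to its orientable double cover. Every smooth finite group action on a closed hyperbolic $3$-manifold is conjugate to an isometric action \cite{DL}, so $M$ is hyperbolic as well.

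For the second part, let $\Gamma$ be a torsion-free subgroup of finite index in $W$ such that $U/\Gamma$ is simplicial. By Lemma~\ref{lem:four} this closed manifold has a triangulation of the required kind. The subgroup $\langle a,a',b,b'\rangle$ is a product of two infinite dihedral groups, so it meets $\Gamma$ in a group containing $\Z^2$. This $\Z^2$ preserves the simply connected subspace $Y$, and so it lifts to a subgroup of $\pi_1(U/\Gamma)$.
\end{proof}

\end{document}
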